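\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
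\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Moduli spaces of point objects on surfaces via flows on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\to T$ be the minimal resolution of a projective surface whose singularities are rational with reduced fundamental cycle. We describe the moduli space of Bridgeland semistable objects with the class of a point in every chamber around a stability condition attached to this contraction. Its components are $S$ and smooth toric varieties given by flows on the dual graph.

We also compute the multiplicities of the components, and determine the chambers in which the moduli space is reduced. This extends theorems of Vilches on disjoint curves and on chains of two curves.
\end{abstract}

\maketitle
\tableofcontents

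\section{Introduction}

For a Bridgeland stability condition $\sigma$ on a smooth, projective surface $S$, let $M_\sigma([pt])$ be the good moduli space of semistable objects with the numerical class of a point. In the geometric chamber of $\Stab(S)$ this space is $S$ itself. Contractions $S\to T$ give rise to points on the boundary of that chamber, and one would like to know the moduli spaces in all the chambers that meet there.

The answer is known for a few small configurations of curves. Toda \cite{Tod13} treated a $(-1)$-curve. Tramel and Xia \cite{TX22} showed that crossing the wall of a $(-n)$-curve, $n\geq3$, attaches a $\P^{n-1}$ to $S$. Vilches \cite[Theorems 1.1 and 1.2]{Vil25b} treated disjoint unions of such curves, and two such curves meeting at a point. In the second case there are six chambers, and he describes five of them by crossing one wall at a time and computing obstructions.

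We describe all the chambers for chains of any length, and more generally for the following configurations. Let $\{C_i\}_{i\in\Gamma}$ be smooth rational curves on $S$ with simple normal crossings, whose dual graph $\Gamma$ is a forest. Put $n_i=-C_i^2$, let $v_i$ be the valence of $i$, and assume that
\begin{equation}\label{eq:minimal}
n_i\geq\max(2,v_i)\qquad\text{for all }i\in\Gamma.
\end{equation}
By \cite{Art62,Art66}, there is a contraction $f\colon S\to T$ of these curves to a projective surface. The singularities obtained in this way are exactly the rational ones with reduced fundamental cycle. Chains give all cyclic quotient singularities.

Put $G_i=\O_{C_i}(-1)[1]$. We say that $\bs\in\Stab(S)$ is \emph{adapted} to $f$ if the objects $G_i$ and $\O_{f^{-1}(y)}$, $y\in T$, are stable of phase $1$. The stability conditions in Vilches's two theorems are adapted, by \cite[Proposition 3.5]{Vil25b}. For $\sigma$ near $\bs$, with central charge $Z$, set
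\[ \theta(E)=-\operatorname{Im}\frac{Z(E)}{Z([pt])},\qquad \theta_i=\theta(G_i),\qquad \theta(B)=\sum_{i\in B}\theta_i. \]
The $\theta_i$ are part of a system of real coordinates centered at $\bs$. A \emph{subtree} is a non-empty connected set of vertices of $\Gamma$.

\begin{teo}\label{teo:walls}
Assume \eqref{eq:minimal}. Stability conditions adapted to $f$ exist. Any such $\bs$ lies in the closure of the geometric chamber, and satisfies the following:
\begin{enumerate}
\item $M_{\bs}([pt])\cong T$.
\item The walls for $[pt]$ near $\bs$ are exactly the hypersurfaces $\{\theta(B)=0\}$, one for each subtree $B$.
\end{enumerate}
\end{teo}

To describe the chambers, form a graph $\tG$ by attaching $n_i-v_i$ new vertices, the \emph{leaves}, to each $i\in\Gamma$. Thus $i$ has valence $n_i$ in $\tG$. For a subtree $B$, let $\partial B$ be the set of edges of $\tG$ with exactly one endpoint in $B$, and put
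\[ m_B=\#\partial B=2+\sum_{i\in B}(n_i-2). \]

\begin{defin}
Let $O$ be an orientation of a connected component of $\tG$, and let $B,B_1,B_2$ be subtrees in that component.
\begin{enumerate}
\item $(B,O)$ is a \emph{plateau} if the edges of $\partial B$ point away from $B$, and the edges disjoint from $B$ point towards $B$. There is no condition inside $B$.
\item $(B_1,B_2,O)$ is a \emph{terrace} if $B_1$ contains $B_2$ and all its neighbors in $\tG$, the edges of $\partial B_1\cup\partial B_2$ point away from $B_2$, and all other edges disjoint from $B_2$ point towards $B_2$.
\item A \emph{$\theta$-flow} on $O$ is a non-negative real function on the edges such that outflow minus inflow equals $\theta_i$ at every vertex $i$ that is not a leaf.
\end{enumerate}
\end{defin}

In a plateau, $O$ determines $B$: it consists of the vertices that cannot be reached from a leaf by a directed path. We let $\Pi_O\subset\R^{\partial B}$ be the polytope formed by the restrictions to $\partial B$ of the $\theta$-flows on $O$.

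\begin{teo}\label{teo:main}
Assume \eqref{eq:minimal}. Let $\bs$ be adapted to $f$, let $\sigma$ lie in any chamber around $\bs$, and put $M=M_\sigma([pt])$.
\begin{enumerate}
\item The irreducible components of $M$ are a copy of $S$, and one variety $F_O$ for each plateau $(B,O)$ with $m_B\geq3$ that carries a $\theta$-flow.
\item $F_O$ is the toric variety of the polytope $\Pi_O$. It is smooth and projective of dimension $m_B-1$. Two of these varieties are disjoint or meet in a common torus orbit closure.
\item Consider the paths in $\tG$ that start at a vertex $c\in B$ with $n_c\geq3$ and end with an edge of $\partial B$. The multiplicity of $M$ along $F_O$ is the least number of edges of such a path that point away from $c$.
\item $M$ is reduced if and only if no terrace with $m_{B_2}\geq3$ carries a $\theta$-flow.
\end{enumerate}
\end{teo}

Proposition \ref{prop:gluing} describes how the curves $C_i\subset S$ are glued to the $F_O$, and Proposition \ref{prop:model} gives equations for $M$. The moduli spaces in \cite{TX22,Vil25b} are reduced. This persists for chains, but not for trees.

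\begin{cor}\label{cor:intro}
Assume \eqref{eq:minimal}.
\begin{enumerate}
\item The moduli spaces of all the chambers around $\bs$ are reduced if and only if no vertex has $n_i=v_i\geq3$. In particular, a chain of $r$ curves gives $(r+1)!$ chambers, all with reduced moduli space.
\item For every $\mu\geq1$ there are $S$ and $\sigma$ such that $M_\sigma([pt])$ has a component $\P^2$ of multiplicity $\mu$.
\end{enumerate}
\end{cor}

We do not classify the components when the fundamental cycle is not reduced. Proposition \ref{prop:nontoric} shows that they need not be toric in that case.

\subsection{Structure of the paper}

Section \ref{sec:stab} reduces the problem to perverse sheaves and constructs adapted stability conditions for all rational singularities. For earlier constructions in special cases, see \cite{Tod13,TX22,Cho24,Vil25a}.

Section \ref{sec:model} gives a model for the moduli spaces in terms of Wemyss's reconstruction algebra. Its moduli space in the geometric chamber was studied in \cite{Wem11,Kar17}. Our presentation uses a hyperplane section and three-term relations, in the spirit of the equations of de Jong and van Straten \cite{dJvS94}. Section \ref{sec:comp} proves Theorem \ref{teo:main}(1)--(3) and finds the walls. The use of flow polytopes for quiver moduli goes back to Hille \cite{Hil98}. Section \ref{sec:local} proves Theorem \ref{teo:main}(4). The last two sections treat chains and stars.

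\subsection{Conventions}

The ground field is $\C$. Stability conditions satisfy the support property on the full numerical Grothendieck group. Semistable objects of class $[pt]$ are taken with phase near $1$. The walls form the locus where one of them is strictly semistable. Irreducible components carry their reduced structure. Paths in a tree do not backtrack, and $[i,j]$ is the path from $i$ to $j$.

\section{Stability conditions from contractions}\label{sec:stab}

In this section $f\colon S\to T$ is any resolution of a projective surface with rational singularities, with exceptional curves $C_i$.

We use the following results of Van den Bergh \cite[\S3]{VdB04}. There is a vector bundle $\mathcal V$ on $S$, with $\O_S$ as a summand, such that $Rf_*(\mathcal V^\vee\otimes-)$ identifies $\mathrm D^b(S)$ with the bounded derived category of coherent modules over $\mathcal A=f_*\mathcal End(\mathcal V)$. The modules correspond to Bridgeland's category $\Per={}^{-1}\!\Per(S/T)$ of perverse sheaves \cite{Bri02}. Its simple objects are the $\O_{f^{-1}(y)}$ and the $G_i$. Over the complete local ring of a point with reduced fiber, their projective covers are $\O$ and the line bundles $L_i$ with $L_i.C_j=\delta_{ij}$.

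\subsection{Semistable objects}

\begin{lemma}\label{lemma:reduction}
Let $\bs=(\overline Z,\bP)$ be adapted to $f$. For $\sigma$ in a neighborhood of $\bs$, an object $E$ of class $[pt]$ is $\sigma$-semistable if and only if $E\in\Per$ and $\theta(E')\leq0$ for all quotients $E'$ of $E$ in $\Per$. It is stable if and only if the inequality is strict for $E'\neq0,E$.
\end{lemma}

\begin{proof}
Let $F\in\bP(1)$ be stable and not a simple perverse sheaf. Then $\Hom^{\leq0}(F,G)=\Hom^{\leq0}(G,F)=0$ for all simple $G\in\Per$. Taking $G=\O_x$ and using Serre duality, we see that $F[-1]$ is a vector bundle away from the exceptional locus. If this bundle were zero, the perverse cohomology of $F$ would have finite length. The two vanishings would then place it both in negative and in positive degrees. So $\rk F<0$. Hence the objects of rank zero in $\bP(1)$ are the perverse sheaves of finite length, and they form a Serre subcategory.

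Normalize $\overline Z([pt])=-1$. By the support property, there is $\epsilon>0$ such that every object of $\bP((1-\epsilon,1+\epsilon))$ with $-\operatorname{Re}\overline Z\leq1$ lies in $\bP(1)$. For $\sigma$ close to $\bs$, this applies to every $\sigma$-semistable object of class $[pt]$. It also applies to all the $\sigma$-stable factors of any $E\in\bP(1)$ of class $[pt]$. Thus the (semi)stability of $E$ can be tested on its quotients in $\bP(1)$.
\end{proof}

Suppose that all $\theta_i<0$. Since $\Hom(G_i,\O_x)=0$, a non-zero subobject of $\O_x$ contains the unique simple factor of $\O_x$ that is not a $G_i$. So every $\O_x$ is stable, and $\bs$ lies in the closure of the geometric chamber. That chamber is connected \cite{Del23}, so the openness and boundedness results of \cite[\S4]{PT19} apply near $\bs$.

\subsection{Existence}

We tilt $\Per$, as Toda does in \cite{Tod13}. The main point is the support property, which we obtain by pushing forward to a plane.

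Choose a finite morphism $q\colon T\to\P^2$. Put $h=(qf)^*\O(1)$ and $\mathcal B=q_*\mathcal A$, so that $\Per$ is the category of coherent $\mathcal B$-modules. Let $\Phi\colon\mathrm D^b(S)\to\mathrm D^b(\P^2)$ be the forgetful functor, and write $\ch(\Phi E)=(r,d,s)$. The slope of a module is $d/r$.

Let $N\subset\NS(S)_\R$ be the orthogonal complement of $h$ and the $C_i$. It is negative definite, and by rationality it is spanned by line bundles pulled back from $T$. Let $\gamma(E)$ be the projection of $c_1(E)$ to $N$, with norm $\|\gamma\|^2=-\gamma^2$, and let $e(E)=(c_1(E).C_i)_i$. Then $(r,d,s,\gamma,e)$ are coordinates on $K^{\mathrm{num}}(S)_\R$.

\begin{lemma}\label{lemma:Q}
There are $K,\epsilon>0$ such that
\[ Q=d^2-2rs+Kr^2-\epsilon(\|\gamma\|^2+\|e\|^2) \]
is non-negative on the following objects $E$:
\begin{enumerate}[label=(\alph*)]
\item torsion-free slope semistable modules;
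\item pure one-dimensional modules;
\item extensions $E'[1]\to E\to E''$, with $E'$ as in (a) and $E''$ of finite length, such that $\Hom(G,E)=0$ for all modules $G$ of finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa$ with $\mathcal B(\kappa)$ globally generated, and put $\Delta=d^2-2rs+\kappa^2r^2$. It suffices to show that $\Delta\geq0$, and that $\|\gamma\|^2$ and $\|e\|^2$ are $O(\Delta+r^2)$.

\emph{Step 1: $\Delta\geq0$.} In cases (a) and (b) put $F=\Phi E$. In case (c), adjunction gives $\Hom^{\leq0}(\O_p,\Phi E)=0$ for all $p\in\P^2$. So $\Phi E$ is a complex of vector bundles in degrees $-1,0$, whose differential is surjective off a finite set. Then $F=(\Phi E)^\vee[1]$ is a torsion-free sheaf.

For a module as in (a), the submodule generated by its maximal destabilizing subsheaf $F_1$ is a quotient of a sum of copies of $F_1(-\kappa)$. Hence $\mu_{\max}\leq\mu+\kappa$ for the underlying sheaf; this argument is Simpson's \cite[\S3]{Sim94}. Applying it to the dual module over $\mathcal B^{\mathrm{op}}$ gives $\mu_{\min}\geq\mu-\kappa$. In cases (a) and (c), Bogomolov's inequality for the Harder--Narasimhan factors of $F^{\vee\vee}$ now gives $\Delta(F^{\vee\vee})\geq0$. Therefore
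\begin{equation}\label{eq:colength}
\Delta(E)\geq2|r|\,l,\qquad l=\operatorname{length}(F^{\vee\vee}/F).
\end{equation}
In case (b), $\Delta=d^2$.

\emph{Step 2: the bound on $\gamma$.} In case (b), $f_*c_1(E)$ is effective, so its degree against any fixed line bundle on $T$ is $O(d)$. In cases (a) and (c), twist $E$ by a line bundle from $T$ with class $\lambda\in N$. The result has the same type. With $k=\rk E\neq0$, Riemann--Roch gives
\[ 0\leq\Delta(E\otimes\lambda)=\Delta(E)+(\rk\mathcal V)^2h^2\big(\|\gamma+k\beta+k\lambda\|^2-\|\gamma+k\beta\|^2\big) \]
for a fixed $\beta\in N$. Now choose $\lambda$ within a bounded distance of $-\gamma/k-\beta$.

\emph{Step 3: the bound on $e$.} Let $p=qf(C_i)$, and let $\nu$ be the minimal number of generators of $F_p$. In case (b), $F_p$ has a square presentation matrix of size $\nu$ with entries in the maximal ideal. Its determinant defines a curve of degree $d$, so $\nu\leq d$. In the other cases, a basis of $F_p^{\vee\vee}$ filters $F_p$ by $|r|$ ideals, of colengths $l_j$ with $\sum l_j\leq l$. By Hilbert--Burch, an ideal of colength $l_j$ needs at most $1+\sqrt{2l_j}$ generators. So $\nu\leq|r|+\sqrt{2|r|l}\leq|r|+\sqrt\Delta$, by \eqref{eq:colength}.

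Put $\mathcal K=L(qf)^*\O_p$. Since $F$ has projective dimension at most one, $\Phi(E\otimes\mathcal K)=\Phi E\otimes^L\O_p$ has cohomology of total length at most $2\nu$. Only finitely many simple modules lie over $p$, so $\dim\Hom^*(E\otimes\mathcal K,G_i)=O(\nu)$. As $C_i$ maps to $p$, the object $G_i$ is a summand of $\mathcal K^\vee\otimes G_i$. Hence $|c_1(E).C_i|=|\chi(E,G_i)|=O(\nu)$.
\end{proof}

\begin{prop}\label{prop:exist}
There is a stability condition adapted to $f$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the tilt of $\Per$ at slope $0$. For $\alpha>K/2$ put $Z_\alpha=-s+\alpha r+\sqrt{-1}\,d$. An object of $\mathcal H$ has $d\geq0$. If $d=0$, it is built from modules of finite length and shifts of semistable modules of slope $0$. So $Z_\alpha$ is a stability function by Lemma \ref{lemma:Q}(a). Moreover $d=0$ implies $r\leq0$, with equality only for modules of finite length. Hence the simple modules are simple in $\mathcal H$, and they are stable of phase $1$.

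The category $\mathcal H$ is Noetherian. Indeed, in a chain of epimorphisms $E_0\to E_1\to\cdots$ we may assume that $d(E_n)$, the module $H^0(E_n)$, and the rank of $H^{-1}(E_n)$ are constant. The kernel of $E_0\to E_n$ is then the finite length module $H^{-1}(E_n)/H^{-1}(E_0)$. Its length is bounded, because $H^{-1}(E_n)\subset H^{-1}(E_0)^{\vee\vee}$. Since $d$ is discrete, Harder--Narasimhan filtrations exist \cite[Proposition 4.10]{MS17}.

The form $Q$ is negative definite on $\ker Z_\alpha$. Consequently, the classes with $Q\geq0$ and with central charge on a given ray form a convex cone. We prove that $Q(E)\geq0$ for $Z_\alpha$-semistable $E$ with $d(E)>0$, for all $\alpha$ at once. We use induction on $d(E)$, as in \cite[\S7]{BMT14}.

Suppose first that $E$ stays semistable as $\alpha\to\infty$. Then every non-zero subobject $A$ has $d(A)>0$ and $r(A)/d(A)\geq r(E)/d(E)$. If $H^{-1}(E)=0$, this makes $E$ of type (a) or (b). Otherwise the subobject $H^{-1}(E)[1]$ shows that $r(E)<0$ and that $H^0(E)$ has finite length. The maximal destabilizing submodule of $H^{-1}(E)$ then shows that $E$ has type (c). So Lemma \ref{lemma:Q} applies.

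Otherwise, let $\alpha_1$ be the largest parameter for which $E$ is semistable. For $\alpha'\in(\alpha_1,\alpha_1+1]$, the first Harder--Narasimhan factor $A$ has $0<d(A)<d(E)$, so $Q(A)\geq0$. At some $\alpha''\in[\alpha_1,\alpha')$ the phases of $A$ and $E$ agree, so $|Z_{\alpha''}(A)|\leq|Z_{\alpha''}(E)|$. This leaves finitely many classes for $A$. Letting $\alpha'\to\alpha_1$, we find such an $A$ with the same phase as $E$ at $\alpha_1$. Induction applies to $A$ and $E/A$, and convexity gives $Q(E)\geq0$.

Finally, an object with $d=0$ is built from objects of phase $1$ that either have $Q\geq0$ or are simple modules. The latter have finitely many classes. The support property follows.
\end{proof}

\section{A local model via quivers}\label{sec:model}

From now on we assume \eqref{eq:minimal}. A perverse sheaf of class $[pt]$ has one simple factor $\O_{f^{-1}(y)}$, and one factor $G_i$ for each curve over $y$. So we may treat one singular point $o\in T$ at a time, and we assume that $\Gamma$ is connected. Put $R=\widehat\O_{T,o}$, $\widehat S=S\times_T\Spec R$, $\Xi=\sum_{i\in\Gamma}C_i$, and $m=m_\Gamma$.

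\subsection{A tree of lattices}

For each leaf $\ell$ attached to $i$, choose a curve germ $C_\ell\subset\widehat S$ transversal to $C_i$ at a general point. The divisor $\sum_{i\in\tG}C_i$ has degree zero on every exceptional curve. By rationality it is the divisor of some $t\in R$, and its ring of functions is $R/t$. Thus $R/t$ is the complete local ring of the $m$ coordinate axes in $\mathbb A^m$.

Compactify these axes to projective lines. Deformations of the singularities of a reduced projective curve extend to the curve (see the chapter \emph{Deformation Problems} of \cite{Stacks}). So there is a flat projective family $\overline T$ over $\C[[t]]$ with this central fiber, whose complete local ring at the singular point is $R$. The central fiber of its minimal resolution $\overline S$ is a reduced nodal tree of projective lines, which we still call $C_i$, $i\in\tG$.

Line bundles on $\overline S$ are classified by their multidegrees. For $i\in\tG$, let $L_i$ satisfy $L_i.C_j=\delta_{ij}$. Then $V_i=H^0(\overline S,L_i)$ is free of rank two over $\C[[t]]$, and $V_i/t=H^0(C_i,\O(1))$. For adjacent $i,j$, the sum of the components on the side of $i$ is the divisor of a map $A_{ij}\colon L_i\to L_j$. We scale these maps so that $A_{ij}A_{ji}=t$. For arbitrary $i,j$, let $A_{ij}$ be the composite along $[i,j]$.

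For $j\neq i$, let $u_{ij}\in V_i/t$ be a non-zero form vanishing at the node of $C_i$ in the direction of $j$. Forms for two different directions are independent, and
\begin{equation}\label{eq:rankone}
A_{ji}\colon V_j/t\to V_i/t\quad\text{has kernel }\C u_{ji}\text{ and image }\C u_{ij}.
\end{equation}
For each leaf $\ell$, choose $s_\ell\in V_\ell$ not vanishing at the node of $C_\ell$.

A \emph{tripod} is a triple of distinct leaves $\ell_1,\ell_2,\ell_3$. Its \emph{center} is the vertex $c$ from which they lie in three different directions. By \eqref{eq:rankone}, there is a relation $\sum_k\alpha_kA_{\ell_kc}(s_{\ell_k})=0$ in $V_c$ with all $\alpha_k\in\C[[t]]^\times$.

\subsection{Equations}

Introduce two \emph{arrows} $a_{ij}$ and $a_{ji}$ for each edge of $\tG$. For arbitrary $i,j$, write $a_{ij}$ for the product of the arrows along $[i,j]$. Consider the relations
\begin{align}
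a_{ij}a_{ji}&=t&&\text{for each edge},\label{eq:edge}\\
\alpha_1a_{\ell_1c}+\alpha_2a_{\ell_2c}+\alpha_3a_{\ell_3c}&=0&&\text{for each tripod}.\label{eq:tripod}
\end{align}
Identifying all the leaves to one vertex $0$ turns the arrows into a quiver. Let $\Lambda'$ be its path algebra over $\C[[t]]$, modulo these relations. Regarding the arrows instead as commuting variables, let $Y$ be the affine $\C[[t]]$-scheme defined by \eqref{eq:edge}, and let $X\subset Y$ be defined by \eqref{eq:tripod}. The torus $\T=\Gm^\Gamma$ acts on both by rescaling at the vertices.

\begin{lemma}\label{lemma:linear}
For each $i\in\tG$, the $\C[[t]]$-span in $\Lambda'$ of the paths $a_{\ell i}$, with $\ell$ a leaf, is identified with $V_i$ by $a_{\ell i}\mapsto A_{\ell i}(s_\ell)$.
\end{lemma}

\begin{proof}
Choose distinct leaves with $i\in[\ell_1,\ell_2]$. The images of $a_{\ell_1i}$ and $a_{\ell_2i}$ form a basis of $V_i$. Given a third leaf $\ell_3$, we may assume that the center $c$ lies in $[\ell_1,i]$. Composing \eqref{eq:tripod} with $a_{ci}$ gives $\alpha_1a_{\ell_1i}+\alpha_2t^{\operatorname{dist}(c,i)}a_{\ell_2i}+\alpha_3a_{\ell_3i}=0$.
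\end{proof}

So $X$ also parametrizes the solutions of \eqref{eq:edge} together with $\C[[t]]$-linear forms $p_i$ on the $V_i$ such that
\begin{equation}\label{eq:forms}
p_j\circ A_{ij}=a_{ij}\,p_i,\qquad p_\ell(s_\ell)=1\ \text{ for each leaf }\ell.
\end{equation}
At times we rescale at the leaves too, and only ask that $y_\ell=p_\ell(s_\ell)$ be invertible. As $\tG$ is a tree, invertible arrows on distinct edges can then all be scaled to $1$.

Let $\widehat X$ be the completion of $X$ along the locus where $t$ and all $a_{\ell\ell'}$, for distinct leaves $\ell,\ell'$, vanish. Its closed points are called \emph{central}. Let $\M$ be the stack of perverse sheaves of class $[pt]$. The functor $Rf_*$ takes these to sheaves of length one, and so defines a morphism $\M\to T$.

\begin{prop}\label{prop:model}
The morphism $\M\to T$ is a good moduli space. The completion of $\M$ along the fiber over $o$ is $[\widehat X/\T]\times B\Gm$.
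\end{prop}

\begin{proof}
Remove the divisors $\{s_\ell=0\}$ from $\overline S$ and $\overline T$. We get a resolution $S^\circ\to\Spec R^\circ$, on which $s_\ell$ identifies $L_\ell$ with $L_0=\O$. Let $\Lambda$ be the endomorphism algebra of $\bigoplus_{i\in\Gamma\cup\{0\}}L_i$ on $S^\circ$, and let $D$ be the central fiber of $S^\circ$. We claim that the paths from $i$ to $j$ in $\Lambda'/t$ map isomorphically onto $H^0(D,L_j\otimes L_i^{-1})$. Paths that backtrack are zero, and there are two other kinds.

First take the paths with no arrow into $0$. They span a space of dimension at most $1$ if $i,j\in\Gamma$ or $i=j=0$, and at most $2$ if $i=0\neq j$. There are none if $i\neq0=j$. In each case they restrict to a basis of $H^0(\Xi,L_j\otimes L_i^{-1})$.

Next take a path that arrives at $0$ exactly $n\geq1$ times, the first time through the leaf $\ell$. Its next segment, if any, is some $a_{\ell'k}$ with $k$ a leaf or $k=j$. We view it in $V_k/t$ by Lemma \ref{lemma:linear}. If $k\neq\ell$, it matters only modulo $u_{k\ell}$, since $a_{\ell k}$ would backtrack. Thus the path is zero if $k$ is a leaf other than $\ell$, and otherwise the segment is unique up to a scalar. If $i=0$, the initial segment is unique up to a scalar as well. So for each $(\ell,n)$ these paths are multiples of a single one, whose arrows can all be taken to point towards $\ell$. Its image is supported on the affine line $C_\ell\cap D$, where it is the $n$-th power of a coordinate. These images form a basis of the sections vanishing on $\Xi$, which proves the claim.

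Since $\Lambda/t$ embeds in the space of sections on $D$, we get $\Lambda'/t\cong\Lambda/t$. Since $\Lambda$ is flat over $\C[[t]]$, we get $\Lambda'/t^n\cong\Lambda/t^n$ for all $n$.

Consider a family of representations of $\Lambda/t^n$ of dimension one at each vertex. We claim that $R^\circ$ acts by the same character at all vertices. For an edge $ij$, the characters at $i$ and $j$ agree on the ideal spanned by the composites $L_i\to L_j\to L_i$. This ideal contains $t$ and all the $a_{\ell\ell'}$ whose path crosses the edge. These include a coordinate on each axis, so the ideal has colength at most one, and the characters agree.

Now $\Lambda\otimes_{R^\circ}R$ is Morita equivalent to $\mathcal A\otimes R$. A perverse sheaf $E$ over $o$ gives the representation $(\Hom(L_i,E)^\vee)_i$, and the class $[pt]$ corresponds to dimension one at each vertex. The previous paragraph, applied over Artinian bases, shows that $\O_T$ acts on any family through its morphism to $T$. Hence $\M\times_T\Spec R$ is the stack of $R$-linear representations of this dimension. Reducing modulo the powers of the maximal ideal gives the second assertion.

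The invariant functions on these representations are generated by closed paths, which are elements of $R$. So the invariant ring is a quotient of $R$. It equals $R$ because $\M\to T$ is surjective. Over the smooth locus of $T$, the stack $\M$ parametrizes skyscraper sheaves. The first assertion follows.
\end{proof}

With Lemma \ref{lemma:reduction}, this proves Theorem \ref{teo:walls}(1). By King's construction \cite{Kin94}, each nearby $M_\sigma([pt])$ is projective over $T$, and isomorphic to $T$ away from the singular points. Reducedness, regularity, multiplicities and $t$-power torsion can be read on completions. So we may compute them at central points of $X$.

\subsection{Stability and flows}

The \emph{support} of a central point is the set $\pi$ of arrows that do not vanish there. It is a partial orientation of $\tG$. Its \emph{cells} are the connected components of the graph with the vertices of $\tG$ and the edges of $\pi$.

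Put $\theta_0=-\theta(\Gamma)$. Quotients of a perverse sheaf correspond to subrepresentations, that is, to subsets $U\subset\Gamma\cup\{0\}$ that no arrow of $\pi$ leaves. So the point is semistable if and only if $\theta(U)\leq0$ for all such $U$. By Farkas' lemma, this holds if and only if there is a $\theta$-flow supported on $\pi$.

Call $\theta$ \emph{generic} if $\theta(B)\neq0$ for all subtrees $B$. In that case the support of a $\theta$-flow joins every vertex to a leaf. Hence semistable points are stable, $\T$ acts freely on them, and
\begin{equation}\label{eq:cells}
\text{every cell of a stable point contains a leaf.}
\end{equation}
A vertex of a polyhedron of flows is supported on a forest with one leaf in each component, and its non-zero values are of the form $\pm\theta(B)$. So stability, and the normal fans of the $\Pi_O$, depend only on the signs of the $\theta(B)$.

\section{Irreducible components via flows}\label{sec:comp}

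Unless we say otherwise, $\theta$ is generic and $M=M_\sigma([pt])$. Given a subtree $B$, a \emph{branch} is a connected component of $\tG\setminus B$. Its \emph{root} is its vertex adjacent to $B$. For $k\notin B$, let $k^+$ be the neighbor of $k$ in the direction of $B$.

\subsection{Central points}

Let $X^B$ be the analog of $X$ for the tree formed by $B$ and the roots, with the roots as leaves. Here $s_k\in V_k$ is any element independent of $u_{kk^+}$ modulo $t$. Lemma \ref{lemma:linear} and the description \eqref{eq:forms} apply to $X^B$ without change.

\begin{lemma}\label{lemma:points}
Let $x$ be a central point, and let $B=\{i:p_i(x)=0\}$. If $B=\varnothing$, then $x$ is a skyscraper sheaf. Otherwise $B$ is a subtree, the support of $x$ is contained in a plateau $(B,O)$, and $X$ is isomorphic near $x$ to an open subset of $X^B\times\Gm^{\Gamma\setminus B}$.
\end{lemma}

\begin{proof}
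If $B=\varnothing$, the representation is generated at $0$. So the corresponding object $E$ is stable when all $\theta_i<0$. Its cohomology sheaf $H^0(E)$ is non-zero, as no sheaf has class $-[pt]$. Hence $E$ maps to a skyscraper sheaf, and the map is an isomorphism by stability.

If $i$ lies between $j,j'\in B$, then $V_i/t$ is spanned by the images of $V_j$ and $V_{j'}$, so $i\in B$. Thus a non-empty $B$ is a subtree. For $k\notin B$, \eqref{eq:rankone} and \eqref{eq:forms} give $p_k(u_{kk^+})=0$ at $x$. As $p_k\neq0$, we get $p_k(u_{kj})\neq0$, and so $a_{jk}\neq0$, for every other neighbor $j$ of $k$. If $k$ is a root, then $a_{kk^+}p_k=0$ gives $a_{kk^+}=0$. This proves the assertion on the support.

Near $x$, the equations on an edge $jk$ as above just say that $a_{kj}=t/a_{jk}$ and $p_j=a_{jk}^{-1}p_k\circ A_{jk}$. The unit $a_{jk}$ is free if $j\in\Gamma$, and it is determined if $j$ is a leaf. At a root $k\in\Gamma$, we split off the unit $p_k(s_k)$ by rescaling. What remains is $X^B$.
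\end{proof}

\subsection{The toric components}

For a plateau $(B,O)$, let $X_O\subset X$ be the subscheme where the arrows opposite to $O$ vanish. On it $t=0$, and $p_i=0$ for $i\in B$. For $k\notin B$ we have $p_k(u_{kk^+})=0$, so $p_k$ is given by one coordinate $w_k$, with $w_\ell=1$ at the leaves. The remaining equations are
\begin{equation}\label{eq:binomial}
a_{kk^+}w_k=\gamma_kw_{k^+}\qquad(k,k^+\notin B),
\end{equation}
with constants $\gamma_k\in\C^\times$. The arrows of $O$ on the edges that meet $B$ are free.

The points with support $O$ form a torus, whose coordinates are the free arrows and the $w_k$, $k\in\Gamma\setminus B$. A $\T$-invariant character is determined by its exponents on $\partial B$. So the quotient of this torus by $\T$ has character lattice $\{\xi\in\Z^{\partial B}:\sum\xi_e=0\}$, of rank $m_B-1$.

Let $F_O\subset M$ be the quotient of the stable locus of $X_O$. It is closed in the fiber over $o$, hence projective. It is non-empty if and only if $O$ carries a $\theta$-flow.

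\begin{prop}\label{prop:toric}
A non-empty $F_O$ is the toric variety of $\Pi_O$, and it is smooth of dimension $m_B-1$. The common zero locus in $F_O$ of any set of arrows is empty or a torus orbit closure.
\end{prop}

\begin{proof}
Fix a branch with root $j\in\Gamma$, joined to $B$ by the edge $e$. Among the subtrees of the branch that contain $j$, there is a unique one $D_j$ that maximizes $\theta$. Indeed, the union and the intersection of two maximizers are maximizers, and a component of their difference would have $\theta=0$.

At a stable point of $X_O$, let $D$ be the set of vertices of the branch with $w_k=0$, and suppose that $D\neq\varnothing$. By \eqref{eq:binomial}, $D$ is a subtree containing $j$, and all arrows on $\partial D\setminus\{e\}$ vanish. So a $\theta$-flow $\xi$ on the support has $\xi_e=-\theta(D)$. On the other hand $\xi_e\leq-\theta(D_j)$, because all the edges of $\partial D_j$ point into $D_j$. Hence $D=D_j$. By \eqref{eq:cells}, the arrows of $O$ inside $D_j$ do not vanish.

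Thus, whether or not $D$ is empty, the functions $w_k$ for $k\notin D_j$ and $a_{kk^+}$ for $k\in D_j\setminus\{j\}$ are invertible at every stable point. Where they are invertible, \eqref{eq:binomial} expresses every other variable of the branch as a unit or a unit times $w_j$, and imposes nothing else. So the stable locus is open in the product of an affine space and a torus, and each arrow of $O$ is a unit or a unit times one affine coordinate. As $\T$ acts freely, $F_O$ is smooth and toric, and the last assertion holds.

To find the polytope, take $\theta$ integral and sufficiently divisible. Then $F_O$ is embedded by the monomials $\prod a_e^{\xi_e}$, where $\xi$ runs over the integral $\theta$-flows on $O$. The ratio of two of them is a multiple of the character $(\xi-\xi')|_{\partial B}$. So the polytope is $\Pi_O$.
\end{proof}

The intersection $F_O\cap F_{O'}$ is cut out in either variety by the arrows on which $O$ and $O'$ differ. So this proves Theorem \ref{teo:main}(2).

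\subsection{The main component}

Let $x$ be a stable central point with support $\pi$. Let $\rho$ be the left side of \eqref{eq:tripod} for some tripod, and let $\tau\supset\pi$ be a partial orientation. Write $a^\tau$ for the product of its arrows. Let $\delta_k$ be the number of arrows of $\tau$ on $[c,\ell_k]$ that point away from $c$. By \eqref{eq:edge}, $a^\tau a_{\ell_kc}$ is $t^{\delta_k}$ times a monomial. So
\begin{equation}\label{eq:primitive}
\rho_\tau=t^{-\min(\delta_1,\delta_2,\delta_3)}a^\tau\rho
\end{equation}
is a regular function on $Y$. Let $J\subset\O_{Y,x}$ be the ideal generated by all the $\rho_\tau$. It contains the ideal of $X$, and agrees with it after inverting $t$.

\begin{lemma}\label{lemma:saturation}
Either $J=(1)$, or $\O_{Y,x}/J$ is regular and $t\neq0$ in it. In particular, $J\O_{X,x}$ is the ideal of $t$-power torsion. If $J\neq(1)$, then modulo $\T$ one of the following holds near $x$:
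\begin{enumerate}
\item $V(J)$ is open in $\Spec\C[[t]][z^{\pm1}]$, where $z=t^{-n}a_{\ell\ell'}$ for some leaves $\ell,\ell'$ and some $n$;
\item $V(J)$ is open in $\Spec\C[[t]][a,b]/(ab-t)$, and $x$ is the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $J\neq(1)$. After inverting $t$, the relations \eqref{eq:tripod} are, up to units, linear relations among $m$ vectors that span a plane. So any $m-2$ independent ones generate the rest. It therefore suffices to find $m-2$ independent tripods and some of their $\rho_\tau$ that cut out a scheme as in (1) or (2). The ideal they generate is prime and does not contain $t$, so it must equal $J$.

Choose a leaf in each cell, using \eqref{eq:cells}. Rescale so that the arrows of $\pi$ equal $1$, and $y_\ell=1$ for the chosen leaves. The coordinates on $Y/\T$ are then the other units $y_\ell$, and the pairs of arrows on the edges not in $\pi$. The latter vanish at $x$.

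If there is only one cell, the relations are linear in the $y_\ell$ over $\C[[t]]$. The corresponding $m$ vectors span a lattice of rank two, and two of them form a basis. The $\rho_\pi$ that express the others in this basis give (1), with $z=y_\ell/y_{\ell'}$.

Otherwise fix an edge $e_0$ not in $\pi$. We go through the cells $W$ in order of distance from $e_0$. Let $e'$ be the edge leaving $W$ in the direction of $e_0$, possibly $e_0$ itself. Let $a'$ be its arrow into $W$, and $b'$ the opposite arrow. Let $\ell$ and $\ell'$ be the chosen leaves of $W$ and of the cell across $e'$.

For any other leaf $\ell''\in W$, the tripod $\ell,\ell',\ell''$ has a relation of the form
\[ \alpha t^{\delta}+\alpha't^{\delta'}a'+\alpha''t^{\delta''}y_{\ell''}. \]
If $\delta'<\min(\delta,\delta'')$, then $\rho_{\pi\cup\{b'\}}$ is a unit. Otherwise $\rho_\pi$ is a unit unless $\delta=\delta''$. So $\delta=\delta''\leq\delta'$, and $\rho_\pi=0$ expresses $y_{\ell''}$ in terms of $a'$ and $t$.

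For any other edge leaving $W$, let $a''$ be its arrow into $W$ and $b''$ the opposite arrow. Let $\ell''$ be the chosen leaf of the cell across it. The relation is now
\[ \alpha t^{\delta}+\alpha't^{\delta'}a'+\alpha''t^{\delta''}a''. \]
If $\delta\leq\min(\delta',\delta'')$, then $\rho_\pi$ is a unit. If $\delta'<\min(\delta,\delta'')$, then $\rho_{\pi\cup\{b'\}}$ is a unit, and similarly for $\delta''$. So $\delta'=\delta''<\delta$. The equations $\rho_\pi=\rho_{\pi\cup\{b',b''\}}=0$ then read
\[ a''=\lambda a',\qquad b''=\lambda^{-1}b',\qquad\text{where }\lambda=-(\alpha'+\alpha t^{\delta-\delta'-1}b')/\alpha''\text{ is a unit}. \]
They imply $a''b''=t$.

In this way all the coordinates are solved in terms of the two arrows on $e_0$, which gives (2). We started with two leaves, and each tripod introduced a new one. So we used $m-2$ independent tripods.
\end{proof}

\begin{prop}\label{prop:maincomp}
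The closure $\Sigma\subset M$ of the smooth locus of $T$ is isomorphic to $S$.
\end{prop}

\begin{proof}
Along the fiber over $o$, the ideal of $\Sigma$ is the $t$-power torsion. By Lemma \ref{lemma:saturation}, $\Sigma$ is a resolution of $T$, so it maps to the minimal resolution $S$. Let $C\subset\Sigma$ be a curve over $o$. Case (2) of the lemma occurs only at the nodes of $\{t=0\}$, so case (1) holds at a general point of $C$. Hence some $z=t^{-n}a_{\ell\ell'}$ is non-constant on $C$.

On $\widehat S$, the divisor of $z$ is supported on $\{t=0\}$, and its coefficients on adjacent components differ by at most one. So its zeros and poles are disjoint, and $z$ is a morphism $\widehat S\to\P^1$. Therefore $C$ is not contracted in $S$, and $\Sigma\cong S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}(1) and (3)]
By Lemma \ref{lemma:points}, $M$ is covered by $\Sigma$ and the $F_O$. At a general point of $F_O$ the support is $O$, so no $F_O$ contains another. If $m_B\geq3$, then $F_O$ has dimension at least two and lies over $o$, so it is not contained in $\Sigma$.

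Near a general point of $X_O$ we may replace $X$ by $X^B$. Where the arrows of $O$ are invertible, \eqref{eq:edge} defines a torus over $\C[[t]]$. A tripod relation of $X^B$ has the form $\sum_k\alpha_kt^{\delta_k}\chi_k$. Here the $\chi_k$ are three distinct characters, and $\delta_k$ counts the edges of the $k$-th arm that point away from the center. In the discrete valuation ring of the divisor $\{t=0\}$ of this torus, the relation generates $(t^{\min\delta_k})$. The arms of the tripods are exactly the paths in Theorem \ref{teo:main}(3), which gives the multiplicity.

If $m_B=2$ there are no tripods. Then $X^B$ is flat over $\C[[t]]$, and $F_O\subset\Sigma$.
\end{proof}

\subsection{Gluing and walls}

Fix $k\in\Gamma$. Call $\phi\colon\tG\to\Z$ \emph{admissible} if it vanishes at the leaves, and drops by $0$ or $1$ along each edge as one moves away from $k$. Choose an admissible $\phi$ that maximizes $\sum_{i\in\Gamma}\theta_i\phi(i)$. Let $O$ point away from $k$ where $\phi$ drops, and towards $k$ elsewhere.

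\begin{prop}\label{prop:gluing}
If $\phi=0$, then $C_k\subset\Sigma$ is contained in none of the varieties of Proposition \ref{prop:toric}. Otherwise $(B,O)$, with $B=\{\phi>0\}$, is the unique plateau with $C_k\subset F_O$. Under the identification of the tori of $F_O$ and $\P^{m_B-1}$, the curve $C_k$ is the strict transform of a rational normal curve of degree $n_k-1$ in a linear subspace.
\end{prop}

\begin{proof}
If no arrow of $O$ leaves $U\subset\Gamma\cup\{0\}$, then $\phi+1_U-1_U(0)$ is admissible. So $\theta(U)\leq0$, and points with support $O$ are semistable.

Near a general point of $C_k$, consider the family of skyscraper sheaves. Its arrows pointing towards $k$ are units, and the others are units times $t$. Replace $a_{ij}$ by $t^{\phi(j)-\phi(i)}a_{ij}$. The new family has support $O$ along $C_k$, and it is isomorphic to the old one where $t\neq0$. So it defines the embedding $S\to M$ there. This proves the first two assertions.

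The characters of the torus are the functions $t^{-n}a_{\ell\ell'}$ and their products. Since $a_{\ell\ell'}a_{\ell'k}$ is $a_{\ell k}$ times a power of $t$, such a function restricts on $C_k$ to a multiple of $u_{k\ell}/u_{k\ell'}$. Up to scaling the coordinates, $C_k$ is thus parametrized by $[1/u_{ke}]_{e\in\partial B}$, where $u_{ke}$ is the form for the direction of $e$. Exactly $n_k$ different forms occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:walls}]
It remains to find a strictly semistable point whenever $\theta(D)=0$ for a subtree $D$. Choose a maximizing $\phi$ as above, but defined only on $\tG\setminus D$ and with $D$ in place of $k$. Use it to orient the edges disjoint from $D$. Orient $\partial D$ away from $D$. Inside $D$, use the signs of the unique real flow with net outflows $\theta_i$, $i\in D$. The result is a plateau with $B=D\cup\{\phi>0\}$.

The arrows on $\partial D$ are free on $X_O$. So there is a point of $X_O$ where they are the only arrows of $O$ that vanish. It is the direct sum of a representation on $D$ and one on the complement, each with $\theta=0$. The first is semistable because it carries a flow. The second is semistable by the maximality of $\phi$, as in the last proof.
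\end{proof}

\section{Local structure}\label{sec:local}

Multiplicities alone do not decide whether $M$ is reduced, since there can be embedded components. We first show that all nilpotents are divisible by $t$.

\subsection{The special fiber}

\begin{lemma}\label{lemma:fiber}
The scheme $X_0=\{t=0\}\subset X$ is reduced at every stable central point $x$.
\end{lemma}

\begin{proof}
This is clear at a skyscraper sheaf. Otherwise, passing to $X^B$ as in Lemma \ref{lemma:points} preserves \eqref{eq:cells}, which is all that we will use. So we may assume that $p_i(x)=0$ for all $i\in\Gamma$. Then no arrow of the support $\pi$ starts at a leaf.

We work in $\O_{X_0,x}$, where the arrows opposite to $\pi$ are zero. If an arrow of $\pi$ with head $j$ points away from $k$, then $a_{jk}=0$, and so $p_k(u_{kj})=0$. Let $B'$ be the set of $i$ with $p_i=0$ in this ring. As in Lemma \ref{lemma:points}, it is empty or a subtree.

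Suppose that $B'\neq\varnothing$. Once we set $p_i=0$ on $B'$, the equations split into independent groups. Each edge inside $B'$ contributes $\{ab=0\}$, and each leaf attached to $B'$ contributes an affine line. Consider any other branch, with root $j$. Each of its vertices $k\in\Gamma$ has $p_k(u_{kk^+})=0$ and $p_k\neq0$. So no arrow of $\pi$ inside the branch points away from $B'$. In particular, $\pi$ contains none of the edges at its leaves. By \eqref{eq:cells}, $\pi$ contains all its other edges and the edge $jj^+$. The last one points to $j$, as $p_j\neq0$.

As in \eqref{eq:binomial}, each $p_k$ is then given by a unit times one coordinate $w=w_j$. The same holds for the arrows starting at the leaves of the branch. If $b_1,\dots,b_n$ are the arrows ending at those leaves, the equations that remain are
\[ wb_1=\dots=wb_n=0. \]
Thus $X_0$ is locally a product of reduced schemes.

Suppose that $B'=\varnothing$. By \eqref{eq:cells}, some arrow of $\pi$ ends at a leaf $\ell$. Then $p_k(u_{k\ell})=0$ for all $k\in\Gamma$. The same argument applies, with $\tG\setminus\{\ell\}$ as the only branch.
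\end{proof}

\subsection{A criterion for reducedness}

\begin{lemma}\label{lemma:extend}
Let $\tau$ be a partial orientation and let $c\in\Gamma$. Assume that two paths leave $c$ in different directions, each containing two arrows of $\tau$ that point away from $c$. Then either $\tau$ extends to a terrace with $c\in B_2$, or $ta^\tau\in t^2\O(X)$.
\end{lemma}

\begin{proof}
Call an arrow outward or inward according to whether it points away from $c$ or towards it. For a vertex $i$, take the largest number of outward arrows of $\tau$ on a path that starts at $i$ and moves away from $c$. Let $g(i)$ be the minimum of this number and $2$. For $i\in[c,j]$, let $\lambda(i,j)$ be the number of edges of $[i,j]$ that do not carry an inward arrow of $\tau$. Put
\[ \phi(j)=\max_{i\in[c,j]}\big(g(i)-\lambda(i,j)\big). \]
Then $0\leq g\leq\phi\leq2$ and $\phi(c)=2$.

For an edge $jj'$ with $j$ closer to $c$, we have $g(j')\leq g(j)$ and
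\[ \phi(j')=\max\big(g(j'),\,\phi(j)-\lambda(j,j')\big). \]
So $\phi$ drops by $0$ or $1$ along the edge, and it is constant along inward arrows of $\tau$. Along an outward arrow of $\tau$, either $g(j')=2$ and $\phi=2$ at both ends, or $g(j')<g(j)$ and $\phi$ drops. Therefore, if $\phi$ vanishes at all the leaves, then $\tau$ extends to a terrace with $B_1=\{\phi\geq1\}$ and $B_2=\{\phi=2\}$.

Otherwise there are a leaf $\ell$ and a vertex $i\in[c,\ell]$ with $\lambda:=\lambda(i,\ell)<g:=g(i)$. There are two paths from $i$ to leaves $\ell_1,\ell_2$, in different directions, each with $g$ outward arrows of $\tau$ that point away from $i$. For $i=c$ this is the hypothesis. For $i\neq c$, one path comes from the definition of $g(i)$, and the other goes through $c$ and follows one of the two given paths.

Let $b$ be the product of these $2g$ arrows. Then $ba_{\ell_1i}$ and $ba_{\ell_2i}$ lie in $(t^g)$. By Lemma \ref{lemma:linear}, so does $ba_{\ell i}$. The arrows of $a_{\ell i}$ are inward. All but $\lambda$ of them belong to $\tau$, and each one divides $t$. So $ba_{\ell i}$ divides $t^\lambda a^\tau$, and $t^\lambda a^\tau\in(t^g)$. As $\lambda<g\leq2$, this gives $ta^\tau\in(t^2)$.
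\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}(4)]
Assume that no terrace with $m_{B_2}\geq3$ carries a $\theta$-flow. Let $x$ be a stable central point with support $\pi$, and let $I\subset\O_{X,x}$ be the $t$-power torsion. By Lemma \ref{lemma:saturation}, $I$ is generated by the functions $\rho_\tau$ of \eqref{eq:primitive}. We claim that $t\rho_\tau\in(t^2)$.

If $\min\delta_k\leq1$, then $t\rho_\tau=0$. Otherwise, each of the three terms of $\rho_\tau$ is divisible by four arrows of $\tau$ that point away from the center $c$, two on each of the other two arms. Let $\tau'$ consist of $\pi$ and these four arrows. A terrace extending $\tau'$ with $c\in B_2$ would carry a $\theta$-flow, because $\pi$ does, and it would have $m_{B_2}\geq n_c\geq3$. So Lemma \ref{lemma:extend} gives $ta^{\tau'}\in(t^2)$. The arrows of $\pi$ are units, and the claim follows.

Thus $tI\subset I\cap(t^2)=t^2I$, and $tI=0$ by Nakayama's lemma. A nilpotent element lies in $I$ by Lemma \ref{lemma:saturation}, and in $(t)$ by Lemma \ref{lemma:fiber}. As $I\cap(t)=tI=0$, the space $M$ is reduced.

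Conversely, let $(B_1,B_2,O)$ be a terrace with $m_{B_2}\geq3$ that carries a $\theta$-flow. Reversing the edges of $\partial B_1$ gives a plateau $(B_2,O')$. Take a point of $X_{O'}$ with support $O'$, not necessarily stable. Scale its arrows to $1$, and call its linear forms $q_i$. Lift $q_k$ to a form with values in $\C[t]/t^2$ at each root $k$ of $B_2$, and extend to the branches by $q_k=q_{k^+}\circ A_{kk^+}$. Put
\[ p_i=0\ \text{ on }B_2,\qquad p_i=tq_i\ \text{ on }B_1\setminus B_2,\qquad p_i=q_i\ \text{ off }B_1. \]
Then $p_j\circ A_{ij}=p_i$ for every arrow $i\to j$ of $O$. On $\partial B_1$ this follows from $A_{ij}A_{ji}=t$. On $\partial B_2$ it follows from $q_j\circ A_{ij}\equiv0$ modulo $t$. On the other edges it is clear.

So we get a $\C[t]/t^2$-point of $X$, with the arrows of $O$ equal to $1$ and the opposite ones equal to $t$. Its closed point is central and stable, and $t\neq0$ in the local ring there. The construction preserves the ratios $y_\ell/y_{\ell'}$, which determine the point of $X_{O'}/\T$ we started with. So these closed points form a family of dimension $m_{B_2}-1\geq2$ in the fiber of $M$ over $o$. Some of them lie outside $\Sigma$, and there $t$ is nilpotent. Hence $M$ is not reduced.
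\end{proof}

\section{Chains of curves}

\begin{proof}[Proof of Corollary \ref{cor:intro}(1)]
In a terrace, no leaf is adjacent to $B_2$. If $m_{B_2}\geq3$, then some $c\in B_2$ has $n_c=v_c\geq3$. Conversely, such a vertex gives a terrace with $B_2=\{c\}$, where $B_1$ consists of $c$ and its neighbors. Any orientation carries a $\theta$-flow for some generic $\theta$: take the net outflows of general positive weights. For a chain, the walls $\theta_a+\dots+\theta_b=0$ form the braid arrangement, which has $(r+1)!$ chambers.
\end{proof}

For disjoint curves with $n_i\geq3$, the plateau at $i$ carries a flow exactly when $\theta_i>0$, and its polytope is a simplex. With Proposition \ref{prop:gluing}, this recovers \cite[Theorem 1.1]{Vil25b}.

Now take two intersecting curves with $n_1,n_2\geq3$, and put $N=n_1+n_2-3$. For $B=\{1\}$, the polytope is the simplex $\sum\xi_e=\theta_1$ in $\R_{\geq0}^{n_1}$, cut by $\xi_{12}\leq-\theta_2$. For $B=\{1,2\}$, start with the simplex $\sum\xi_e=\theta_1+\theta_2$ in $\R_{\geq0}^{N+1}$. The two polytopes are its parts where the total flow to the leaves at $1$ is at most $\theta_1$, or at least $\theta_1$. Up to symmetry, the moduli spaces are as follows.
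\[
\begin{array}{c|l}
\text{chamber}&M_\sigma([pt])\\ \hline
\theta_1,\theta_2<0&S\\
\theta_1+\theta_2<0<\theta_1&S\cup\P^{n_1-1}\\
\theta_2<0<\theta_1+\theta_2&S\cup\Bl_{pt}\P^{n_1-1}\cup\P^N\\
\theta_1,\theta_2>0&S\cup\Bl_{\P^{n_1-2}}\P^N\cup\Bl_{\P^{n_2-2}}\P^N
\end{array}
\]
The third row is \cite[Theorem 1.2]{Vil25b}. The last row is the chamber not described there. In it, the two blow-ups are glued along their exceptional divisors $\P^{n_1-2}\times\P^{n_2-2}$.

More generally, take a chain of $r$ curves with all $n_i\geq3$, and the chamber where all $\theta_i>0$. A root is a sink, so only plateaus with $B=\Gamma$ carry flows. All of these do, since every vertex is adjacent to a leaf. So $M$ is the reduced union of $S$ and $2^{r-1}$ smooth toric varieties of dimension $1+\sum(n_i-2)$.

\section{Stars of curves}

The configurations below can all be obtained by blowing up points on a line in $\P^2$, and then general points on exceptional curves.

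\begin{proof}[Proof of Corollary \ref{cor:intro}(2)]
Take a $(-3)$-curve with three arms, each a chain of $\mu-1$ curves of self-intersection $-2$. Let all $\theta_i$ be positive, let $B=\Gamma$, and orient all edges away from the center. The polytope is the triangle given by $\xi_1+\xi_2+\xi_3=\theta(\Gamma)$ and $\xi_k\geq\theta(k\text{-th arm})$. So $F_O=\P^2$. Its multiplicity is $\mu$, by Theorem \ref{teo:main}(3).
\end{proof}

Embedded components occur too. For a $(-3)$-curve meeting three disjoint $(-3)$-curves, Theorem \ref{teo:main}(3) shows that every component in every chamber has multiplicity one. Yet some chamber has a non-reduced moduli space, by Corollary \ref{cor:intro}(1).

We end by showing that Theorem \ref{teo:main} does not extend to all rational singularities. Let $C_c$ be a $(-n)$-curve that meets $n+1$ disjoint $(-2)$-curves $C_1,\dots,C_{n+1}$. This configuration contracts to a rational singularity with fundamental cycle $\Xi=2C_c+\sum_jC_j$. Section \ref{sec:stab} applies to it, but \eqref{eq:minimal} fails at $c$.

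\begin{prop}\label{prop:nontoric}
If $n\geq5$ and all $\theta_i>0$, then $M_\sigma([pt])$ has an irreducible component whose normalization is not toric.
\end{prop}

\begin{proof}
Put $G_0=\O_\Xi$, so that $[pt]=[G_0]+2[G_c]+\sum_j[G_j]$. By Lemma \ref{lemma:reduction}, an object over the singular point is stable exactly when $G_0$ is its only simple quotient. We have $\Ext^k(G_0,G_i)=H^k(\O_{C_i}(\Xi.C_i-1))$ for $i\neq0$. Hence
\[ R\!\Hom(G_0,G_c)=\C^{n-1}[-1],\qquad R\!\Hom(G_0,G_j)=0. \]
Among $G_c$ and the $G_j$, the only non-zero groups $\Ext^1$ are $\Ext^1(G_c,G_j)\cong\Ext^1(G_j,G_c)\cong\C$. Their product in $\Ext^2(G_c,G_c)$ is non-zero. Indeed, composing it with a general section of $K_S|_{C_c}$ gives the Serre duality pairing.

So the second radical layer of a stable object is $G_c^{\oplus2}$ or $G_c$. In the first case, the top two layers form an object $E_W$ given by a plane $W\subset\Ext^1(G_0,G_c)$. The whole object is given by a line in $\Ext^1(E_W,G_j)\cong W$ for each $j$. The universal extensions define an injective morphism to $M_\sigma([pt])$ from a $(\P^1)^{n+1}$-bundle $\mathcal G$ over $\Gr(2,n-1)$. It has dimension $3n-5$.

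In the second case, the layers are $G_0$, $G_c$, $\bigoplus_{j\in J}G_j$, $G_c$, $\bigoplus_{j\notin J}G_j$, for some $J\neq\varnothing$. The successive extensions depend on at most
\[ n-2,\qquad0,\qquad n-4+\#J,\qquad n+1-\#J \]
parameters. The third number uses the non-zero product above, which imposes one linear condition. The total is $3n-5$. So the image of $\mathcal G$ is an irreducible component, and $\mathcal G$ is its normalization.

If $\mathcal G$ were toric, the torus would act on $\Gr(2,n-1)$ with a dense orbit, by Blanchard's lemma. But this Grassmannian has dimension $2n-6$, and its automorphism group has rank $n-2<2n-6$.
\end{proof}

\begin{thebibliography}{dJvS94}

\bibitem[Art62]{Art62} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[Art66]{Art66} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

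\bibitem[BMT14]{BMT14} A. Bayer, E. Macr\`i, and Y. Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. \textbf{23} (2014), 117--163.

\bibitem[Bri02]{Bri02} T. Bridgeland, \emph{Flops and derived categories}, Invent. Math. \textbf{147} (2002), 613--632.

\bibitem[Cho24]{Cho24} T.-Y. Chou, \emph{Stability condition on a singular surface and its resolution}, arXiv:2411.19768.

\bibitem[Del23]{Del23} H. Dell, \emph{Stability conditions on free abelian quotients}, arXiv:2307.00815.

\bibitem[dJvS94]{dJvS94} T. de Jong and D. van Straten, \emph{On the deformation theory of rational surface singularities with reduced fundamental cycle}, J. Algebraic Geom. \textbf{3} (1994), 117--172.

\bibitem[Hil98]{Hil98} L. Hille, \emph{Toric quiver varieties}, Algebras and modules II, CMS Conf. Proc. \textbf{24} (1998), 311--325.

\bibitem[Kar17]{Kar17} J. Karmazyn, \emph{Quiver GIT for varieties with tilting bundles}, Manuscripta Math. \textbf{154} (2017), 91--128.

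\bibitem[Kin94]{Kin94} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem[MS17]{MS17} E. Macr\`i and B. Schmidt, \emph{Lectures on Bridgeland stability}, Moduli of curves, Lect. Notes Unione Mat. Ital. \textbf{21} (2017), 139--211.

\bibitem[PT19]{PT19} D. Piyaratne and Y. Toda, \emph{Moduli of Bridgeland semistable objects on 3-folds and Donaldson--Thomas invariants}, J. Reine Angew. Math. \textbf{747} (2019), 175--219.

\bibitem[Sim94]{Sim94} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tod13]{Tod13} Y. Toda, \emph{Stability conditions and extremal contractions}, Math. Ann. \textbf{357} (2013), 631--685.

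\bibitem[TX22]{TX22} R. Tramel and B. Xia, \emph{Bridgeland stability conditions on surfaces with curves of negative self-intersection}, Adv. Geom. \textbf{22} (2022), 383--408.

\bibitem[VdB04]{VdB04} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[Vil25a]{Vil25a} N. Vilches, \emph{Stability conditions on surfaces and contractions of curves}, arXiv:2508.07019.

\bibitem[Vil25b]{Vil25b} N. Vilches, \emph{Some examples of moduli spaces on surfaces via wall-crossing}, arXiv:2509.10269.

\bibitem[Wem11]{Wem11} M. Wemyss, \emph{Reconstruction algebras of type $A$}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3101--3132.

\end{thebibliography}

\end{document}
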